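# Compensation in the spin-1/2 Ising trilayered triangular ferrimagnet: exact thresholds and a 4/7 law for the phase boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin-1/2 Ising trilayers with ferromagnetic A–A and B–B bonds and antiferromagnetic A–B bonds can have a compensation point. Their phase diagrams have so far come from simulations and approximate theories. Here conditions for compensation are proved for the infinite triangular trilayer. Put $a=J_{AA}/J_{BB}$ and $g=|J_{AB}|/J_{BB}$. Neither the ABA nor the AAB stacking is compensated when $a\ge1$. For small $g$, the ABA stacking has a compensation point if $1-a\ge Cg^{4/7}$ and has none if $1-a\le cg^{4/7}/\ln^3(1/g)$. Its phase boundary therefore ends at $(a,g)=(1,0)$ in a cusp of exponent $4/7$. The other end is $(0,2)$. The AAB boundary stays away from $a=1$ and diverges as $g=\frac{2}{\ln3}\ln\frac{8}{a\ln3}+o(1)$ when $a\to0$. The proofs compare sublattice magnetisations by moving paths of the high-temperature expansion between layers, and they hold up to the critical temperature.

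## I. Introduction

The sublattices of a ferrimagnet are magnetised in opposite directions and lose their order at different rates on heating. Their moments may then cancel at a *compensation temperature* inside the ordered phase. This effect matters in magneto-optical recording. One of its simplest models is an Ising film with two A-layers and one B-layer.

For square layers, Diaz and Branco located the compensated region by mean-field and effective-field approximations [1] and by Monte Carlo simulation [2]. For triangular layers, Chandra [3] obtained the AAB and ABA phase diagrams by simulation on the grid $a,g\in\{0.1,0.2,\dots,1\}$. In [3], compensation was seen only for $a<1$, and it was seen for every simulated $g$ when $a$ was small. Later simulations treat site dilution [4,5] and clock or planar spins [6]. I know of no rigorous determination of any part of these phase boundaries.

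The hard part is to exclude compensation. All sublattice magnetisations become small near the critical temperature, which is not known exactly, so their *ratio* has to be controlled. The present work does this in the thermodynamic limit. It proves the condition $a<1$ for all $g$, finds both ends of the ABA boundary and the asymptote of the AAB boundary, and determines the exponent of the ABA boundary at weak coupling.

The length $g^{-4/7}$ is familiar from the scaling theory of the critical temperature of weakly coupled Ising planes [7]. That theory does not decide the sign of the net moment. The main tool here is a variant of the switching lemma of Griffiths, Hurst and Sherman [8] and Aizenman [9]. Switching between two parts of one graph also underlies the folded currents of [10].

Section II defines the model and Section III sets up the tools. Section IV contains the results and their proofs, ending with the phase diagram. Section V concludes.

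## II. Model

Each site $x$ of the triangular lattice carries three vertices $x_1,x_2,x_3$, with spins $s^i_x=\pm1$. The Hamiltonian is

$$
H=-\sum_{i=1}^3J_{ii}\sum_{\langle x,y\rangle}s^i_xs^i_y-\sum_x\left(J_{12}s^1_xs^2_x+J_{23}s^2_xs^3_x\right).
$$

The B-layer is layer 2 in the ABA stacking and layer 3 in the AAB stacking. In units $J_{BB}=k_B=1$, the other couplings are $J_{AA}=a>0$ and $J_{AB}=-g<0$. Write

$$
K_A=a/T,\qquad K_B=1/T,\qquad \kappa=g/T,
$$

and let $t_A,t_B,t$ be their hyperbolic tangents.

Reversing all B-spins makes every coupling ferromagnetic, and this form is used from now on. Let $m_i$ be the magnetisation of layer $i$ in the infinite-volume plus state, and let $m_B$ be that of the B-layer. Call $T$ *ordered* if $m_B>0$. At such $T$, let $\rho$ be the sum of the two A-magnetisations divided by $m_B$. The average magnetisation of the ferrimagnet is

$$
M=\tfrac13(\rho-1)\,m_B .
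$$

A *compensation point* is an ordered temperature with $M=0$.

A single layer has critical coupling $K_c=\frac14\ln3$. Put $T_0=1/K_c$ and $T_1=(1+2a)T_0$. Comparison with zero and with infinite vertical couplings shows that every $T<T_0$ is ordered and that no $T\ge T_1$ is.

Below, $\Lambda_r$ is the hexagon of radius $r$ about the origin. All circuits surround the origin. The letters $c,C$ denote positive constants that may change from line to line.

## III. Analytical scheme

**(1) Known facts about one layer.** At coupling $K$, let $m_0(K)$, $G_K(x,y)$ and $\chi(K)=\sum_y\langle s_0;s_y\rangle$ be the magnetisation, two-point function and susceptibility of one layer in its plus state. A semicolon denotes a covariance.

- **(F1)** For $K\ge K_c$ and $z=e^{-4K}$, one has $m_0^8=\dfrac{(1+z)^3(1-3z)}{(1-z)^3(1+3z)}$ [11]. In particular $m_0(1/2)>1/2$, so $\rho\le1$ forces $K_A\le1/2$.
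- **(F2)** Near $K_c$, the nearest-neighbour correlation differs from its critical value by at most $C|K-K_c|\ln(1/|K-K_c|)$ [12].
- **(F3)** For $K\le1$, one has $\chi(K)\le C|K-K_c|^{-7/4}$. For $K<K_c$, one has $G_K(x,y)\le Ce^{-c(K_c-K)|x-y|}$. See [13,14], and also [15, Corollary 1.4] and [16].
- **(F4)** Fix $w>0$ and consider scales $r\le w/|K-K_c|$, with constants depending on $w$. Then $G_K(x,y)\asymp(1+|x-y|)^{-1/4}$ for $|x-y|\le r$ [16, Theorem 1.1]. In the Fortuin–Kasteleyn (FK) representation, a rectangle of size $r$ and fixed shape is crossed with probability in $[c,1-c]$ under every boundary condition [15, Theorem 1.3].

I also use the standard consequences of (F4), obtained by gluing crossings as in [17]. They hold for any boundary condition at distance of order $r$:

- An annulus of size $r$ contains an open circuit with probability at least $c$.
- A site is connected to distance $r$ with probability $\asymp r^{-1/8}$.
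- Two sites $y,z$ with $|y-z|\le Cr$ are both so connected with probability at most $Cr^{-1/8}(1+|y-z|)^{-1/8}$.
- The boundary condition on $\Lambda_{2r}$ changes probabilities of events in $\Lambda_r$ by at most a constant factor.

**(2) Correlation inequalities.** The Griffiths, FKG and FK comparison inequalities [18] are used freely. The GHS inequality [8] is used in the form

$$
\langle s_u;s_vs_w\rangle\le\langle s_u;s_v\rangle\langle s_w\rangle+\langle s_u;s_w\rangle\langle s_v\rangle . \tag{1}
$$

It also shows that $\langle s_u;s_v\rangle$ decreases as nonnegative fields increase. Newman's inequality [19] bounds an even correlation by the sum, over pairings, of products of two-point functions. It applies to plus boundary conditions after the boundary is merged into one spin.

**(3) Graphical representation.** Take the trilayer over $\Lambda_n$ and merge all exterior vertices into one vertex $\mathfrak g$. For an edge set $\eta$, let $\partial\eta$ be its set of odd-degree vertices, and put $t^\eta=\prod_{e\in\eta}\tanh K_e$. Define

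$$
W_u(\eta)=\frac{t^\eta\,\mathbf 1[\partial\eta=\{u,\mathfrak g\}]}{Z},\qquad Z=\sum_{\partial\eta=\emptyset}t^\eta .
$$

The total mass of $W_u$ is $\langle s_u\rangle$.

Partition the edges into *blocks*. Given $\eta$, *mark* each block $b$ independently with probability

$$
\min\{1,\ t^{b\setminus\eta}/t^{b\cap\eta}\}.
$$

A one-edge block is marked surely if it lies in $\eta$, and with probability $\tanh K_e$ otherwise. If all blocks are single edges, the marked edges form an FK configuration $\omega$ [20]:

$$
W_u(\omega\in E)=\phi(E\cap\{u\leftrightarrow\mathfrak g\}), \tag{2}
$$

where $\phi$ is the FK measure. Indeed, if $u\leftrightarrow\mathfrak g$ in $\omega$, then $\omega$ has as many subgraphs with boundary $\{u,\mathfrak g\}$ as it has even subgraphs. Otherwise it has none.

**Lemma 1.** *Let $E$ be an event determined by the marks, on which some union of marked blocks has boundary $\{u,v\}$. Then $W_u(E)=W_v(E)$.*

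*Proof.* Fix the marks and such a union $P$. The involution $\eta\mapsto\eta\triangle P$ exchanges the boundaries $\{u,\mathfrak g\}$ and $\{v,\mathfrak g\}$. A marked block has weight $\min\{t^{b\cap\eta},t^{b\setminus\eta}\}$, which is unchanged. Unmarked blocks are untouched. ∎

The *backbone* of $\eta$ [9] is the following trail from $u$ to $\mathfrak g$. At each vertex, examine the unexamined incident edges in a fixed order, and follow the first one that lies in $\eta$. The next lemma is the pathwise form of the Simon–Lieb inequality [21].

**Lemma 2.** *Let $D$ be a subgraph containing $u$ but not $\mathfrak g$. The $W_u$-weight of the event that the backbone first leaves $D$ along the edge from $v$ to $v'$ is at most*

$$
\langle s_us_v\rangle_D\,\tanh (K_{vv'})\,\langle s_{v'}\rangle .
$$

*Proof.* Let $\mathcal T$ be the whole graph. An initial trail $\pi$ ending at $v'$, with examined edges $\bar\pi$, has weight

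$$
t^\pi\,\frac{Z_{\mathcal T\setminus\bar\pi}}{Z_{\mathcal T}}\,\langle s_{v'}\rangle_{\mathcal T\setminus\bar\pi}.
$$

By Griffiths' inequality, the ratio is at most $Z_{D\setminus\bar\pi}/Z_D$ and the last factor is at most $\langle s_{v'}\rangle$. The sum of $t^\pi Z_{D\setminus\bar\pi}/Z_D$ is the backbone expansion in $D$ with $vv'$ attached as a pendant edge. It equals $\langle s_us_v\rangle_D\tanh K_{vv'}$. ∎

## IV. Results

### A. Magnetic response

Put $\chi_1=\sum_yG_{K_A}(0,y)$. Let $\chi_2$ be the corresponding sum within one layer of an isolated AA bilayer. Either may be infinite. Define

$$
q=\min\{1,t_A/t_B\},\qquad \psi=\frac{t}{1-q(1-t)},\qquad \Psi(\chi)=t+t(1-t^2)(\chi-1).
$$

**Theorem 1.** *At every ordered temperature,*

$$
\text{ABA:}\qquad \min\{2\psi,\,1+t\}\le\rho\le2\Psi(\chi_1), \tag{3}
$$

$$
\text{AAB:}\qquad (1+t_A)\psi\le\rho\le(1+t_A\chi_1)\Psi(\chi_2). \tag{4}
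$$

*Proof of the lower bounds.* Let $u$ be the B-vertex at the origin and $v$ its neighbour in an adjacent A-layer. Pair each horizontal B-edge with the parallel edge of that A-layer, and leave all other edges single. Let $E$ be the event that some union of marked blocks has boundary $\{u,v\}$. Lemma 1 gives $\langle s_v\rangle\ge W_u(E)$.

Given $\eta$, choose a self-avoiding path in $\eta$ from $u$ to $\mathfrak g$. Suppose it visits $k$ sites before first leaving the B-layer of $\Lambda_n$. Each pair along this part is marked with probability at least $q$. Each of the $k$ vertical edges towards the chosen A-layer is marked with probability at least $t$. The event $E$ occurs if one of these vertical edges is marked together with all the pairs before it.

Put $p=q(1-t)$. The conditional probability of $E$ is then at least

$$
t(1+p+\dots+p^{k-1})=\psi(1-p^k).
$$

If the path leaves into the chosen A-layer, the last vertical edge is surely marked. The bound then improves to

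$$
\psi(1-p^{k-1})+p^{k-1}\ge\psi .
$$

If the path leaves directly into $\mathfrak g$, then $k\ge n$, and the term $p^k$ vanishes as $n\to\infty$.

For AAB this proves $m_2\ge\psi m_3$. Griffiths' inequality gives $m_1\ge t_Am_2$, and the lower bound in (4) follows.

For ABA, apply the argument to both A-layers with the same path, and add. If the path leaves vertically, the two conditional probabilities sum to at least

$$
2\psi+p^{k-1}(1-\psi-p\psi).
$$

This expression is monotone in $k$, equals $1+t$ at $k=1$, and tends to $2\psi$. The lower bound in (3) follows.

*Proof of the upper bounds.* Assume the sums in the bound are finite. Delete the edge $uv$, and denote the resulting state by $\langle\cdot\rangle'$. Restoring the edge gives

$$
\langle s_v\rangle-t\langle s_u\rangle=\frac{(1-t^2)\langle s_v\rangle'}{1+t\langle s_us_v\rangle'}\le(1-t^2)\langle s_v\rangle' .
$$

Apply Lemma 2 with $D$ the A-layer for ABA, or the AA bilayer for AAB. Exits through the boundary of $\Lambda_n$ have vanishing weight as $n\to\infty$. Hence $\langle s_v\rangle'\le t(\chi_j-1)m_B$, with $j=1$ or $2$ respectively, and so $\langle s_v\rangle\le\Psi(\chi_j)m_B$. For AAB, Lemma 2 applied to layer 1 also gives $m_1\le t_A\chi_1m_2$. ∎

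### B. Existence and location of the compensation temperature

Rearranging the lower bounds shows that a compensation point must satisfy

$$
e^{2\kappa}\le3-2q\quad\text{(ABA)},\qquad e^{2\kappa}\le1+\frac{2(1-q)}{t_A}\quad\text{(AAB)}. \tag{5}
$$

Both are impossible for $a\ge1$, since then $q=1$. For $a<1$, concavity of $\tanh$ gives $q\ge a$. Ordered temperatures lie below $T_1$, so there is no compensation if

$$
g\ge\frac{T_1}2\ln(3-2a)\quad\text{(ABA)},\qquad
g\ge\frac{T_1}2\ln\!\Big(1+2(1-a)\coth\frac a{T_1}\Big)\quad\text{(AAB)}. \tag{6}
$$

To obtain a zero of $M$ from a change of sign, continuity is needed. The proof below adapts the weak-boundary-field argument of [22,23].

**Lemma 3.** *Each $m_i$ is continuous on $0<T<T_0$.*

*Proof.* As a decreasing limit of finite-volume magnetisations, $m_i$ is upper semicontinuous. It remains to prove lower semicontinuity at a fixed $T<T_0$.

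For a circuit $\gamma$, keep only the sites on or inside $\gamma$. On $\gamma$, fix the B-spins to $+1$, delete the vertical edges, and apply a field $h$ to the A-spins. Let $f_\gamma(h,T)$ be the magnetisation of layer $i$ at the origin in this system.

By Griffiths' inequality, multiplying a ferromagnetic Boltzmann weight by a spin polynomial with nonnegative coefficients raises the magnetisation. Apply this at each site of $\gamma$, to the ratio of the two weights being compared.

- For large $h$, the field dominates the deleted vertical edges together with any exterior neighbours fixed to $+1$. The ratio has positive coefficients because its value at $(+,+)$ is dominant.
- For small $h>0$, the deleted vertical edges dominate the field. Their weight has four strictly positive coefficients as a polynomial in the two A-spins, and this persists after division by the field weight.

The first comparison gives $f_\gamma\ge m_i$ for large $h$. Hence $f_\gamma\to m_i$ for such $h$ as $\gamma$ recedes to infinity. By the Lee–Yang theorem [24], $f_\gamma$ is analytic with nonnegative real part on $\operatorname{Re}h>0$. Vitali's theorem extends the convergence to every $h>0$.

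Fix a small $h$, a number $\delta>0$, and $T''\in(T,T_0)$. Choose $n$ so that $f_\gamma(h,T)\ge m_i(T)-\delta$ whenever $\gamma$ surrounds $\Lambda_n$. For $T'\le T''$, the B-layer FK configuration dominates a fixed supercritical monolayer. So, for some $n'$, with probability at least $1-\delta$ the B-layer has an open circuit in $\Lambda_{n'}\setminus\Lambda_n$ connected to infinity within that layer.

Condition on the B-edges on and outside the outermost circuit, and use the second comparison. This gives

$$
m_i(T')\ge(1-\delta)\min_\gamma f_\gamma(h,T')
$$

for $T'$ near $T$, where the minimum is over finitely many circuits. Let $T'\to T$ and then $\delta\to0$. ∎

Since $M\to1/3$ as $T\to0$, Lemma 3 gives the following criterion.

**Corollary.** *If the upper bound in (3) or (4) is less than $1$ at some $T<T_0$, that stacking has a compensation point below $T$.*

### C. Weak interlayer coupling in the ABA stacking

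**Theorem 2.** *There are $c_1,C_1,g_1>0$ such that the following hold for the ABA stacking with $g\le g_1$.*

1. *If $1-a\ge C_1g^{4/7}$, there is a compensation point.*
2. *If $1-a\le c_1g^{4/7}/\ln^3(1/g)$, then $M>0$ at every ordered temperature.*

*Proof of 1.* By (3) and (F3), $\rho\le C\kappa(K_c-K_A)^{-7/4}$ whenever $K_A<K_c$. As $T\uparrow T_0$, this bound tends to a constant times $g(1-a)^{-7/4}$. That is less than $1$ if $C_1$ is large, so the Corollary applies.

*Proof of 2.* By Theorem 1 we may take $a<1$. Suppose that at some ordered temperature

$$
m_1=m_3\le m/2,\qquad\text{where } m:=m_2>0. \tag{7}
$$

Then $K_A\le1/2$ and $K_B>K_c/3$, so $\kappa\asymp g$. Put

$$
L=\kappa^{-4/7},\qquad \varepsilon=K_B-K_A\le\frac{Cc_1}{L\ln^3L}.
$$

The constants are chosen in the following order. First comes a small $\zeta>0$, and we put $\delta=\zeta^4$. Next come a large integer $J$ and a large $C_0$, which define

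$$
N_0=20^{J^2+1}L,\qquad N=C_0N_0\ln L .
$$

Finally $c_1$ and $g_1$ are taken small. The constants $c,C$ do not depend on these choices.

Let $\ell=\zeta^2L$ and $U=\Lambda_\ell$. For $0\le\lambda\le1$, define the plus state $\langle\cdot\rangle_\lambda$ by two modifications:

- lower the B-couplings in $\Lambda_N$ to $K_A$;
- multiply the vertical couplings over $U$ by $\lambda$.

These modifications only lower magnetisations. After two preparatory steps, we show that the state at $\lambda=1$ is close to the true state. We then show that the net moment is almost nonnegative at $\lambda=0$ and gains a definite amount as $\lambda$ increases to $1$.

Graphical arguments take place over $\Lambda_n$, with $n\to\infty$ at the end. Only finitely many magnetisations enter each estimate, so this limit is suppressed.

**Step 1. Both $K_A$ and $K_B$ lie within $C/L$ of $K_c$.**

Give all three layers coupling $K_B$, join every two layers with coupling $\kappa$, and add a field $h>0$. On a torus, all spins then have the same magnetisation $\mu(\kappa,h)$. As in [25], inequality (1) gives $\partial_\kappa\mu\le2\mu\,\partial_h\mu$.

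Put $\bar\mu=\mu(\kappa,h)$ and $y(\theta)=\mu(\kappa-\theta,h+2\theta\bar\mu)$. Then $y(0)=\bar\mu$ and $y'\ge2(\bar\mu-y)\partial_h\mu$. Gronwall's inequality gives $\bar\mu\le\mu(0,h+2\kappa\bar\mu)$. Take the infinite-volume limit, use concavity in the field, and let $h\downarrow0$. The result is

$$
m\le\bar\mu\le m_0(K_B)+2\kappa\chi(K_B)\,\bar\mu .
$$

Suppose $|K_B-K_c|\ge w/L$, with $w$ a large absolute constant. By (F3), $m\le\frac43m_0(K_B)$, which forces $K_B>K_c$. Since $\varepsilon\le1/L$, we have $K_A-K_c\ge\frac12(K_B-K_c)$. Now (F1) gives

$$
m_1\ge m_0(K_A)\ge(2^{-1/8}-o(1))\,m_0(K_B)>m/2 .
$$

This contradicts (7) and proves the claim. Thus (F4) applies at scales up to order $L$.

**Step 2. The layers are almost independent in a small box.**

Let $Q$ be a hexagon of radius $\zeta L$. Let $\mathbb E$ describe three independent layers in $Q$, with plus boundary conditions and a common coupling $K\in\{K_A,K_B\}$. Switching on the vertical couplings gives the density

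$$
f=\frac{e^{\kappa X}}{\mathbb Ee^{\kappa X}},\qquad X=\sum_{y\in Q}s^2_y(s^1_y+s^3_y).
$$

We claim that

$$
\mathbb E(f-1)^2\le C\zeta^{7/4}. \tag{8}
$$

Let $G^+$ be the two-point function of one such layer, and let $d_y$ be the distance from $y$ to the complement of $Q$. By GHS and (F4),

$$
G^+(y,z)\le G_K(y,z)+C(d_yd_z)^{-1/8}. \tag{9}
$$

Hence $\Theta:=\sum_{y,z\in Q}G^+(y,z)^2\le C(\zeta L)^{7/2}$. Apply Newman's inequality in each layer, and Cauchy–Schwarz to each pair of pairings. This gives

$$
\mathbb E\Big(\sum_{y\in Q}s^1_ys^2_y\Big)^{2k}\le((2k-1)!!)^2\,\Theta^k\le(2k)!\,\Theta^k .
$$

It follows that $\mathbb E|X|^k\le4^kk!\,\Theta^{k/2}$. Together with Jensen's inequality, this yields

$$
\mathbb Ee^{\kappa X}\ge1,\qquad \mathbb Ee^{2\kappa X}\le(1-8\kappa\sqrt\Theta)^{-1}\le1+C\zeta^{7/4},
$$

and (8) follows.

**Step 3. Lowering the B-couplings has a small relative effect.**

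We show that

$$
\langle s^2_x\rangle_1\ge(1-\delta)m\qquad(x\in U). \tag{10}
$$

Let the B-coupling in $\Lambda_N$ vary over $[K_A,K_B]$, and put $\mathcal A=\{x_2\leftrightarrow\mathfrak g\}$. The derivative of $\phi(\mathcal A)$ with respect to this coupling is at most

$$
C\sum_e\operatorname{Cov}(\mathbf 1_{\mathcal A},\omega_e),
$$

where $e$ runs over the B-edges of $\Lambda_N$. Split these edges into at most $C(N/\zeta L)^2$ sets. Choose them so that each set $F$ lies in the concentric half-size hexagon of some $Q$ as in Step 2.

Put $Y=\sum_{e\in F}\omega_e$, and let $\nu(K)$ be the FK edge density of one infinite layer. For neighbours $y,z$,

$$
\nu(K)=\tfrac12(1-e^{-2K})(1+G_K(y,z)).
$$

By (F2), $\nu$ varies by at most $C(\ln L)/L$ over the window $|K-K_c|\le C/L$.

In one layer at coupling $K_B$, tilting by $e^{\theta Y}$ with $0\le\theta\le1/L$ raises the couplings on $F$ by at most $C/L$. The tilted mean of $Y$ is therefore at most $|F|\nu(K_B+C/L)$. Integrating over $\theta$, and using $|F|\le CL^2$, shows that

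$$
\exp\big[(Y-|F|\nu(K_A))/L\big]
$$

has expectation at most $L^C$. So, for a large constant $C'$, the increasing event

$$
\mathcal B=\{Y>|F|\nu(K_A)+C'L\ln L\}
$$

has monolayer probability at most $L^{-8}$. Wiring the boundary of $Q$ costs only a constant factor, by (F4). By (8) and Cauchy–Schwarz in the joint spin–FK measure, $\mathcal B$ has probability at most $CL^{-4}$ in the wired trilayer over $Q$. By comparison, the same bound holds in our system, conditionally on all edges not touching $Q$.

On $\mathcal A$, either $x_2$ or a vertex adjacent to the box is joined to $\mathfrak g$ by edges not touching $Q$. A union bound and (7) show that this has probability at most $CL^2m$. Hence $\phi(\mathcal A\cap\mathcal B)\le CL^{-2}m$.

The mean of $Y$ is at least $|F|\nu(K_A)$, so

$$
\operatorname{Cov}(\mathbf 1_{\mathcal A},Y)\le C'mL\ln L+|F|\,\phi(\mathcal A\cap\mathcal B)\le CmL\ln L .
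$$

The total change in $\phi(\mathcal A)$ is thus at most $C\varepsilon(N/\zeta L)^2mL\ln L$. This is at most $\delta m$ when $c_1$ is small, which proves (10).

**Step 4. The net moment is almost nonnegative at $\lambda=0$.**

We show that

$$
\langle s^1_x+s^3_x-s^2_x\rangle_0\ge-\delta m\qquad(x\in U). \tag{11}
$$

Work under $W_{x_2}$. For $i=1,3$, let $\mathcal H_i$ be the event that the backbone first leaves layer 2 of $\Lambda_N$ by a vertical edge into layer $i$. Pair the parallel edges of layers 2 and $i$. Their couplings agree in $\Lambda_N$, so every pair along this part of the backbone is marked. Lemma 1 gives

$$
W_{x_2}(\mathcal H_i)\le\langle s^i_x\rangle_0 . \tag{12}
$$

Suppose first that $K_A\le K_c-1/N_0$. By Lemma 2 and (F3), the remaining backbones have weight at most $CNe^{-cN/N_0}m$. This is at most $\delta m$ for large $C_0$ and $L$, so (11) holds.

Suppose now that $K_A>K_c-1/N_0$. Long backbones will be switched into layer 3 with the help of FK circuits.

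*Linked scales.* Consider the scales $r=r_k=20^kL$, with $1\le k\le J^2$. Write $A(\alpha,\beta)=\Lambda_{\beta r}\setminus\Lambda_{\alpha r}$. Call $r$ *linked* if both of the following hold:

- Layer 3 has an open circuit in $A(1,2)$. Let $\Gamma_r$ be the outermost one.
- $\Gamma_r$ is joined to an open layer-2 circuit in $A(3,4)$ by an open path over $\Lambda_{5r}$ that avoids the interior of $\Gamma_r$.

For $y\in A(3,4)$, write $y\in\mathcal C_2$ if $y_2$ is connected, in layer 2 within $A(2,5)$, to an open circuit of $A(3,4)$. Write $y\in\mathcal C_3$ if $\Gamma_r$ exists and $y_3$ is connected to $\Lambda_r$ in layer 3 within $\Lambda_{5r}$. Let $\mathcal G_r$ be the event that the edge $y_2y_3$ is open for some $y\in\mathcal C_2\cap\mathcal C_3$. This event is increasing, and it implies that $r$ is linked.

The measure $\phi$ dominates a product of independent measures: a free FK measure at coupling $K_c-1/N_0$ in each layer of each annulus $A(1/2,6)$, and Bernoulli variables of parameter $t$ on the vertical edges there. For this product, (F4) and FKG give

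$$
\mathbb P(y\in\mathcal C_i)\ge cr^{-1/8},\qquad \mathbb P(y,z\in\mathcal C_i)\le Cr^{-1/8}(1+|y-z|)^{-1/8}.
$$

The constants are absolute because $6r\le N_0$. Thus $|\mathcal C_2\cap\mathcal C_3|$ has mean at least $cr^{7/4}$ and second moment at most $Cr^{7/2}$. Since $tr^{7/4}\ge c$, the Paley–Zygmund inequality gives $\mathbb P(\mathcal G_r)\ge c_0$, with $c_0>0$ absolute.

*Choice of scales.* Let $R$ be the greatest distance from the origin reached by the backbone before its first vertical step. Put $R=\infty$ if there is no such step. Among the $J$ disjoint intervals $[r_{(j-1)J+1},r_{jJ+1})$, choose one, denoted $[r^-,r^+)$, with

$$
W_{x_2}(r^-\le R<r^+)\le m/J .
$$

This interval contains $J$ scales. By (2) and FKG, the event that none of them is linked has weight at most $(1-c_0)^Jm$.

If some are linked, let $\Gamma$ be the circuit $\Gamma_r$ of the largest one. The event $\{\Gamma=\gamma\}$ does not depend on edges in the interior of $\gamma$.

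*Switching inside the circuit.* Fix $\gamma$. Pair the horizontal edges of layers 2 and 3 in its interior, and leave all other edges single. The joint law of $\eta$ and the remaining single-edge marks is unchanged. Put

$$
\mathcal E=(\mathcal H_3\cap\{R<r^-\})\cup\{R\ge r^+\}.
$$

We claim that on $\{\Gamma=\gamma\}\cap\mathcal E$, some union of marked blocks has boundary $\{x_2,x_3\}$.

If $R<r^-$, this follows as for (12). If $R\ge r^+$, follow the backbone until it meets the layer-2 circuit joined to $\gamma$, at a vertex $v$. Every block along this trail is marked. The boundary of their union consists of $x_2$, $x_3$, $v$, and an odd number of layer-3 vertices on $\gamma$.

Add, modulo 2, an open path from $v$ to $\gamma$ that avoids the interior of $\gamma$. This removes $v$ and leaves an even number of boundary vertices on $\gamma$. Remove these by adding arcs of $\gamma$. All the added edges are marked single blocks, which proves the claim.

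Lemma 1 now gives $W_{x_2}(\Gamma=\gamma,\mathcal E)\le W_{x_3}(\Gamma=\gamma)$. The sum over $\gamma$ is at most $\langle s^3_x\rangle_0$. Combining this with (12) for $i=1$, we obtain

$$
\langle s^2_x\rangle_0\le\langle s^1_x\rangle_0+\langle s^3_x\rangle_0+\big(J^{-1}+(1-c_0)^J\big)m .
$$

For large $J$, this is (11).

**Step 5. Restoring the vertical couplings gives a definite gain.**

Put

$$
S_i=\sum_{x\in U}s^i_x,\qquad V=\sum_{y\in U}s^1_ys^2_y,\qquad \Sigma=\sum_{x,y\in U}G_{K_A}(x,y).
$$

By (F4), $\Sigma\asymp\ell^{15/4}$ and $\kappa\Sigma\asymp\zeta^{7/2}|U|$.

Use Step 2 with $Q=\Lambda_{\zeta L}$ and $K=K_A$. Inequality (9), (F4) and Newman's inequality give

$$
\mathbb E[S_iS_j]\le(\mathbf 1_{i=j}+C\zeta^{1/4})\Sigma,\qquad \mathbb E[S_i^4]\le C\Sigma^2,
$$

$$
\mathbb E[V]\le C\zeta^{1/4}\ell^{7/4},\qquad \mathbb E[V^2]\le C\ell^{7/2}.
$$

Correlations in $\langle\cdot\rangle_\lambda$ are bounded by those of the coupled plus box. So (8) and Cauchy–Schwarz yield

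$$
\langle S_iS_j\rangle_\lambda\le(\mathbf 1_{i=j}+C\zeta^{1/4})\Sigma,\qquad |U|\langle V\rangle_\lambda\le C\zeta^{1/4}\Sigma . \tag{13}
$$

By (1), (7) and (13),

$$
\langle S_2;V\rangle_\lambda\le\frac m2\langle S_2^2\rangle_\lambda+m\langle S_1S_2\rangle_\lambda\le\Big(\frac12+C\zeta^{1/4}\Big)\Sigma m . \tag{14}
$$

Symmetry between layers 1 and 3 gives $\frac{d}{d\lambda}\langle S_2\rangle_\lambda=2\kappa\langle S_2;V\rangle_\lambda$. Together with (10) and (14), this shows

$$
\sum_{y\in U}\big(m-\langle s^2_y\rangle_\lambda\big)\le C\zeta^{7/2}|U|m .
$$

Each summand is nonnegative, and $\sum_{x\in U}G_{K_A}(x,y)\le C\ell^{7/4}$. Griffiths' inequality and (13) therefore give

$$
\langle S_1;V\rangle_\lambda\ge\sum_{x,y\in U}G_{K_A}(x,y)\langle s^2_y\rangle_\lambda-|U|m\langle V\rangle_\lambda\ge(1-C\zeta^{1/4})\Sigma m . \tag{15}
$$

Also $\langle S_3;V\rangle_\lambda\ge0$. For small $\zeta$, inequalities (14) and (15) imply

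$$
\frac d{d\lambda}\langle S_1+S_3-S_2\rangle_\lambda=2\kappa\langle S_1+S_3-S_2;V\rangle_\lambda\ge c\zeta^{7/2}|U|m .
$$

Integrate over $\lambda$, starting from (11). Then restore the B-couplings. This raises the A-magnetisations and, by (10), raises each B-magnetisation in $U$ by at most $\delta m$. Hence

$$
m_1+m_3-m\ge(c\zeta^{7/2}-2\zeta^4)\,m>0
$$

for small $\zeta$. This contradicts (7). ∎

### D. Phase diagram

At fixed $g$, let $a_+(g)$ be the supremum of the values of $a$ that have a compensation point. Let $a_-(g)$ be the infimum of those that have none. Every boundary point at this $g$ lies between the two.

**Theorem 3.**

1. *Neither stacking has a compensation point when $a\ge1$.*
2. *For ABA, $a_\pm(g)\to1$ as $g\to0$, and*
$$
\lim_{g\to0}\frac{\ln(1-a_\pm(g))}{\ln g}=\frac47 .
$$
3. *For ABA and small $a$, there is compensation if $g\le2-Ca$ and none if $g\ge2+Ca$.*
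4. *For AAB and small $a$, there is compensation if $g\le g^*(a)-Ca$ and none if $g\ge g^*(a)+Ca\ln(1/a)$, where*
$$
g^*(a)=\frac2{\ln3}\ln\frac8{a\ln3}.
$$
5. *For AAB there is no compensation at any $g$ when $a\ge1-10^{-4}$.*

*Proof.* Part 1 follows from (5), and part 2 follows from Theorem 2. The absence statements in parts 3 and 4 follow by expanding (6) at small $a$.

For the existence statements, take $T$ just below $T_0$. Counting paths gives $\chi_1,\chi_2\le(1-7t_A)^{-1}=1+O(a)$.

For ABA, the upper bound in (3) is $2t(1+O(a))$. Since $\tanh(2K_c)=1/2$, this is less than $1$ when $g\le2-Ca$.

For AAB, put $d=1-t=2/(e^{2\kappa}+1)$. The upper bound in (4) is at most

$$
(1+t_A+Ca^2)(1-d)(1+Cad).
$$

This is less than $1$ when $d\ge t_A(1+C'a)$ with $C'$ large. That condition holds just below $T_0$ if $g\le\frac{T_0}2\ln(2T_0/a)-Ca$ with $C$ large enough. The Corollary completes parts 3 and 4.

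For part 5, take $a<1$. Split each B-edge into two parallel edges with couplings $K_A$ and $K_B-K_A$. Split each vertical A–A edge into six parallel edges of coupling $K_A/6$, one for each horizontal direction.

For a horizontal edge $yz$, form two blocks:

- the first B-edge, with the corresponding edge of layer 2;
- the second B-edge, with the detour $y_2y_1z_1z_2$ that uses the vertical edges assigned to $yz$.

Both blocks have boundary $\{y_2,z_2,y_3,z_3\}$. Each is surely marked when its B-edge lies in $\eta$, provided that

$$
\tanh(K_B-K_A)\le t_A\tanh^2(K_A/6). \tag{16}
$$

Under (16), the proof of the lower bound in (4) applies with $q=1$ and gives $\rho\ge1+t_A$.

At a compensation point with $1-10^{-4}\le a<1$, we would have $0.09<a/T_1<K_A\le1/2$. The left side of (16) is then at most $1.1\times10^{-4}K_A$. The right side is at least $0.9K_A\tanh^2(0.015)$, which exceeds $2\times10^{-4}K_A$. So (16) holds and $\rho>1$, a contradiction. ∎

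The constant in part 5 is not optimised. Its role is to separate the two stackings: at weak coupling, ABA is compensated for every fixed $a<1$, and AAB is not.

Parts 3 and 4 show that the insensitivity to $g$ seen at small $a$ in [3] comes from the simulated range $g\le1$. The two ABA boundary points quoted in the text of [3] are $(a,g)=(0.664,0.6)$ and $(0.6,0.742)$. They give $(1-a)/g^{4/7}\approx0.45$ and $0.47$. This is compatible with part 2, although these couplings are too large to test an asymptotic law.

## V. Conclusion

Compensation in either triangular trilayer requires $J_{AA}<J_{BB}$. The ABA boundary has the exact end points $(0,2)$ and $(1,0)$, and it approaches the second with exponent $4/7$. The AAB boundary has an exact logarithmic asymptote and does not reach $a=1$. The lower bounds of Theorem 1 do not use the shape of the lattice, so the condition $J_{AA}<J_{BB}$ also holds for the square trilayers of [1,2].

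Some questions remain. The two sides of Theorem 2 differ by a factor $\ln^3(1/g)$, and its constants have not been evaluated. It is not proved that the compensation point is unique, or that $a_-=a_+$. At intermediate couplings, simulation still locates the boundary more closely than the explicit bounds given here.
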